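\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\del}{\partial}

\begin{document}

\title{Explicit fold maps on exotic $4$-manifold pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalm\'ar and Stipsicz proved that the genera of the singular sets of stable
maps to $\R^3$ can tell homeomorphic compact $4$-manifolds apart. We give a
simpler proof of their theorem. The manifolds come from the symmetry of the
Borromean rings, and the maps from an explicit formula.
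\end{abstract}

\maketitle

\section{Introduction}

Two smooth structures on a topological $4$-manifold can often be distinguished
by the genera of the surfaces representing a homology class. One of the
smallest examples is due to Akbulut \cite{Ak}. It is a pair of homeomorphic
compact $4$-manifolds with second homology $\Z$, in only one of which the
generator is represented by a smoothly embedded sphere. Surfaces also arise as
the singular sets of generic maps to $\R^3$, and Kalm\'ar and Stipsicz
\cite{KS} showed that these special surfaces already detect exotic smooth
structures. The purpose of this note is to prove their results more simply.

We begin with the definitions. Let $X$ be a compact smooth $4$-manifold. A
singular point of a smooth map $f\colon X\to\R^3$ is a \emph{fold} if in
suitable charts
\begin{equation}\label{eq:fold}
 f(x,y,z,w)=(x^2\pm y^2,z,w).
\end{equation}
The fold is \emph{definite} for the plus sign and \emph{indefinite} for the
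minus sign. For $X$ without boundary, $f$ is \emph{stable} if all nearby maps
agree with it up to diffeomorphisms of source and target. If $X$ has boundary,
we follow \cite{KS} and call $f$ stable if it is nonsingular near $\del X$ and
extends to a stable map on a $4$-manifold without boundary containing $X$. The
singular set of a stable map is a smoothly embedded closed surface.

The invariants depend on a class $\mathcal M$ of maps and a set $\mathcal S$
of singularity types. Everything below holds for both choices made in
\cite{KS}:
\begin{enumerate}[(i)]
\item $\mathcal M$ consists of the stable maps with orientable singular set,
and $\mathcal S$ contains every type;
\item $\mathcal M$ consists of those maps in (i) whose singularities are all
folds, and $\mathcal S$ contains only the definite fold.
\end{enumerate}

\begin{defn}[\cite{KS}]
Let $A\subset H_2(X;\Z)$. For $f\in\mathcal M$, consider the components of the
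singular set which represent an element of $A$ and have singularities only
from $\mathcal S$. List their genera as $g_1(f)\le g_2(f)\le\cdots$, and put
$g_k(f)=\infty$ if there are fewer than $k$ of them. Then
\[
 \sg^k(X,A)=\min_{f\in\mathcal M}g_k(f),
\]
where the minimum of the empty set is $\infty$.
\end{defn}

The main theorem combines Theorems~1.3 and~1.8 of \cite{KS}. It is slightly
sharper, since they assert $0<\sg^1<\infty$ where we obtain the value $1$.

\begin{thm}\label{thm:main}
For every $n\ge1$ there are homeomorphic, compact, simply connected smooth
$4$-manifolds $X_1(n)$ and $X_2(n)$ with second homology $\Z$ such that, if $A$
is the set of the two generators, then
\begin{enumerate}[\rm(1)]
\item $\sg^1(X_1(n),A)=0$ and $\sg^1(X_2(n),A)=1$;
\item $\sg^k(X_1(n),A)=\sg^k(X_2(n),A)=\infty$ for all $k\ge2$.
\end{enumerate}
Different values of $n$ give different homeomorphism types.
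\end{thm}

There are two companion results. The first, \cite[Theorem~1.5]{KS}, provides
closed homeomorphic manifolds $V,W$ and some $k\le4$ for which $\sg^l$ vanishes
on both when $l<k$, while $\sg^k$ vanishes on $V$ and is positive and finite on
$W$. One can take $k=1$.

\begin{thm}\label{thm:closed}
Let $V=5\CP\#29\bCP$, let $W$ be the elliptic surface $E(3)$, and let $A$ be
the set of classes of square $-1$. Then $V$ and $W$ are homeomorphic,
$\sg^1(V,A)=0$, and $0<\sg^1(W,A)<\infty$.
\end{thm}

The second, \cite[Theorem~1.7]{KS}, replaces the homological condition by a
condition on the boundary.

\begin{defn}[\cite{KS}]
Consider the maps in class (ii) which induce on $\del X$ a canonical stable
framing in the sense of Kirby and Melvin (see Section~\ref{sec:defect}). Then
$\sg(X,\mathcal A)$ is the minimum, over these maps, of the largest genus of a
component of the definite fold set.
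\end{defn}

\begin{thm}\label{thm:canonical}
For every $n\ge1$ we have $\sg(X_1(n),\mathcal A)=0$ and
$\sg(X_2(n),\mathcal A)=1$.
\end{thm}

The proof of the main theorem in \cite{KS} has four steps. The boundaries of
the two manifolds are identified through a sequence of link diagrams. The
members of the family are distinguished by computing the second Ohtsuki
invariant from Jones and Conway polynomials. Spheres are excluded by the method
of Akbulut and Matveyev \cite{AM}, which uses Eliashberg's construction of
Stein structures, the Lisca--Mati\'c embedding theorem and Seiberg--Witten
theory. Finally, the maps are supplied by Saeki's existence theorem
\cite{Sa03}, which rests on the $h$-principle for fold maps. Ren and Willis
\cite{RW} have since excluded spheres in Akbulut's example without gauge
theory, by developing genus bounds from skein lasagna modules.

We choose the manifolds so that all four steps become short. The manifold
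$X_2(n)$ is a disc bundle over the torus with two $2$-handles attached. Its
boundary is a surgery on the Borromean rings, and hence on the stevedore knot.
This gives both the partner $X_1(n)$ and a one-line computation of the Casson
invariant, which distinguishes the members of the family. The same description
exhibits $X_2(n)$ inside a blow-up of $E(3)$, so no Stein geometry is needed.
Since all the framings are even, both manifolds immerse in models on which a
fold map can be written down, so no $h$-principle is needed either. The deep
results that remain are Freedman's theorem and the Seiberg--Witten basic
classes of blow-ups of $E(3)$. Saeki's theorem is used only for
Theorem~\ref{thm:closed}, in the same way as in \cite{KS}.

Several ingredients are borrowed. The use of a blown-up contractible manifold
as one member of an exotic pair goes back to \cite{Ak}, and the contractible
manifolds here are those of Gordon \cite{Gor}. Vanishing cycles in $E(n)$,
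blow-ups on their discs and the Borromean rings are combined in a similar way
in Gompf's construction of infinite order corks \cite{Gom}.

Section~\ref{sec:pairs} constructs the manifolds. Section~\ref{sec:maps}
constructs the maps and proves Theorems~\ref{thm:main} and~\ref{thm:closed}.
Section~\ref{sec:defect} proves Theorem~\ref{thm:canonical}.

\section{A family of exotic pairs}\label{sec:pairs}

Let $K$ be the stevedore knot, the boundary of the plumbing of two unknotted
bands with $-2$ and $+1$ full twists. It has Seifert matrix
$\left(\begin{smallmatrix}-2&1\\0&1\end{smallmatrix}\right)$ and Alexander
polynomial $\Delta_K(t)=-2t+5-2t^{-1}$. It is slice, because the curve of class
$(1,1)$ on the Seifert surface is an unknot with framing $0$.

Let $P\subset D^4$ be the exterior of a slice disc for $K$. Attaching a
$2$-handle to $P$ along a $0$-framed meridian of $K$ gives back $D^4$. Let
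$C(n)$ be the result of using the framing $-2n$ instead. Framings do not affect
the homotopy type, so $C(n)$ is contractible. Put
\[
 X_1(n)=C(n)\#\bCP ,
\]
where the blow-up takes place in the interior of $P$.

Next let $T=S^1\times S^1$, let $a,b\subset T$ be the two circle factors, and
let $T^\circ$ be a regular neighborhood of $a\cup b$. Let $N$ be the unit disc
bundle of a Hermitian line bundle of Euler number $-1$ over $T$. We identify
$T$ with the zero section and fix a unitary trivialization $T^\circ\times D^2$
over $T^\circ$. Let $M(p,q)$ be obtained from $N$ by attaching $2$-handles
along the disjoint circles $a\times\{1\}$ and $b\times\{-1\}$ in
$T^\circ\times S^1$, with framings $p$ and $q$ relative to the product framing.
Put
\[
 X_2(n)=M(-2n,-2).
\]
This manifold is homotopy equivalent to $T$ with discs attached along $a$ and
$b$, hence to $S^2$. Thus $X_1(n)$ and $X_2(n)$ are both simply connected with
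intersection form $\langle-1\rangle$. Their second homology groups are
generated by the exceptional sphere and by $T$, respectively.

\begin{prop}\label{prop:homeo}
The manifolds $X_1(n)$ and $X_2(n)$ are homeomorphic, and their homeomorphism
type determines $n\ge1$.
\end{prop}

\begin{proof}
We show that both boundaries are $S^3_{1/(2n)}(K)$. Recall the slam-dunk move
\cite[\S5.3]{GS}: in a surgery diagram, a $0$-framed knot with an $m$-framed
meridian can be replaced by the same knot with coefficient $-1/m$. Since
$\del P=S^3_0(K)$, this proves the claim for $X_1(n)$.

The standard diagram of $\del N$ is the Borromean rings with coefficients
$(0,0,-1)$. In it, $a\times\{1\}$ and $b\times\{-1\}$ with their product
framings are the $0$-framed meridians of the first two rings
\cite[\S\S6.1, 8.2]{GS}. So $\del X_2(n)$ is the surgery on the Borromean rings
with coefficients
\[
 \Bigl(\frac1{2n},\ \frac12,\ -1\Bigr).
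\]
Any one of the three rings can be drawn as the boundary of two plumbed
untwisted bands, with each of the other two rings encircling one band. Do this
for the first ring. Surgery with coefficient $-1/m$ on a ring encircling a band
puts $m$ full twists into the band. Hence the second and third surgeries turn
the first ring into $K$. Its coefficient is unchanged, because all linking
numbers vanish. This proves the claim for $X_2(n)$.

By Freedman's theorem \cite{Fr,Bo}, compact simply connected smooth
$4$-manifolds with isomorphic intersection forms and the same oriented homology
sphere as boundary are homeomorphic. Finally, Casson's surgery formula
$\lambda(S^3_{1/m}(K))=\frac m2\Delta_K''(1)$ (see \cite{AMc}) gives
$|\lambda(\del X_j(n))|=4n$.
\end{proof}

We use the following standard facts about $E(3)$, see
\cite[\S\S2.4, 3.1, 8.2]{GS}. It is simply connected, with intersection form
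$5\langle1\rangle\oplus29\langle-1\rangle$. It contains a cusp neighborhood,
that is, $T\times D^2$ with $2$-handles attached along $a\times\{1\}$ and
$b\times\{-1\}$, both with framing $-1$. If $F$ is the class of the fiber
$T\times\{0\}$ and $e_1,\dots,e_r$ are the exceptional classes, then the
Seiberg--Witten basic classes of $E(3)\#r\bCP$ are Poincar\'e dual to
\begin{equation}\label{eq:basic}
 \pm F\pm e_1\pm\dots\pm e_r .
\end{equation}
These classes are characteristic, and orientation preserving diffeomorphisms
permute them. A smoothly embedded sphere in a class $\alpha$ of square $-1$
splits off a summand $\bCP$, and complex conjugation on that summand gives a
diffeomorphism acting on homology by
\begin{equation}\label{eq:reflection}
 \kappa\longmapsto\kappa+2(\kappa\cdot\alpha)\alpha .
\end{equation}

\begin{prop}\label{prop:nosphere}
For $n\ge1$, no smoothly embedded sphere represents a generator of
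$H_2(X_2(n);\Z)$.
\end{prop}

\begin{proof}
Blow up the cusp neighborhood at one point of $(T-T^\circ)\times\{0\}$, at
$2n-1$ points on the core of the first handle, and at one point on the core of
the second. The proper transform of the fiber is a torus of square $-1$ in the
class $\alpha=F-e_1$, and its normal bundle over $T^\circ$ is unchanged. The
proper transforms of the cores, extended radially in $T^\circ\times D^2$, are
discs bounded by $a$ and $b$. Their framings are $-2n$ and $-2$, as each
blow-up lowers the framing by one. A regular neighborhood of the torus and the
two discs is therefore a copy of $X_2(n)$ in $E(3)\#(2n+1)\bCP$, with generator
$\alpha$.

The reflection \eqref{eq:reflection} sends $F+e_1+e_2+\dots+e_{2n+1}$ to
$3F-e_1+e_2+\dots+e_{2n+1}$, which is not in the list \eqref{eq:basic}. So
$\alpha$ is not represented by a sphere.
\end{proof}

\section{Fold maps on $4$-manifolds}\label{sec:maps}

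By a \emph{fold map} we mean a smooth map to $\R^3$ whose singular points are
all folds and lie in the interior. It is \emph{definite} if all its folds are.
Stability will cost nothing. Indeed, stable maps from a closed $4$-manifold to
$\R^3$ are dense \cite{Ma}, so we can extend a fold map on $X$ smoothly to the
double of $X$ (if there is a boundary) and approximate the extension by a
stable map. Being a fold map is an open condition. A close approximation thus
restricts to a fold map on $X$, with folds of the same types and with the
singular set moved by a small isotopy.

After attaching handles we round corners by passing to a slightly smaller
submanifold, so it is enough to define our maps before rounding.

\begin{lem}\label{lem:even}
Let $Z$ and $Z'$ be obtained from a compact $4$-manifold $Z_0$ by attaching
$2$-handles along the same circles, with framings that differ by even integers.
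If $Z$ has a definite fold map with singular set in the interior of $Z_0$, then
$Z'$ has a definite fold map with the same singular set.
\end{lem}

\begin{proof}
Add a kink, that is, a local transverse double point, to the core of a
$2$-handle. This changes by $\pm2$ the framing of the attaching circle that
extends over the normal bundle of the disc, and both signs occur (Whitney
\cite{Wh}; see \cite[Chapter~1]{FQ}). So each handle of $Z$ contains an
immersed disc, equal to the core near its boundary, which induces the framing
of the corresponding handle of $Z'$. Thickening these discs extends the
inclusion $Z_0\subset Z$ to a codimension zero immersion $Z'\to Z$ taking
handles into handles. Compose it with the given map.
\end{proof}

\begin{prop}\label{prop:maps}
There is a definite fold map on $X_1(n)$ whose singular set is the exceptional
sphere, and one on $X_2(n)$ whose singular set is $T$.
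\end{prop}

\begin{proof}
By Lemma~\ref{lem:even} it suffices to treat $X_1(0)$ and $M(0,0)$.

Let $S\subset\R^3$ be either a round sphere of radius $2$, or the torus of
points at distance $2$ from a round circle of radius $3$. Let $\nu$ be its
inward unit normal. On the unit disc bundle of Euler number $-1$ over $S$
define
\begin{equation}\label{eq:formula}
 f(x,v)=x+|v|^2\,\nu(x),
\end{equation}
where $x\in S$ and $v$ is in the fiber over $x$. In the collar coordinates
$(x,t)\mapsto x+t\nu(x)$ on the target this reads $(x,v)\mapsto(x,|v|^2)$. So
$f$ is a definite fold map, singular exactly along the zero section. If $S$ is
the sphere, the disc bundle is $D^4\#\bCP=X_1(0)$ and we are done.

If $S$ is the torus, identify it with $T$ so that $a$ is a meridian and $b$ is
the outer equator. We must extend $f$ from $N$ over the two handles. The image
$T'=f(\del N)$ is a thinner torus of revolution. The attaching circles map to a
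meridian and to the outer equator of $T'$. These are round circles, and they
bound flat discs $D_a,D_b\subset\R^3$, both of which leave $T'$ in the
direction $\nu$. (The disc $D_b$ meets $T'$ again, which does no harm.)

Over $T^\circ$ and away from the zero section, $(f,v/|v|)$ embeds $N$ in
$\R^3\times S^1$, on the outer side of $T'\times S^1$. Thicken $D_a$ to
$D_a\times I\subset\R^3$ so that $\del D_a\times I$ is a thin annulus in $T'$,
and let $U\subset S^1$ be a short arc around $1$. In these coordinates
\[
 (D_a\times I)\times U
\]
is a $2$-handle attached to $N$ along $(\del D_a\times I)\times U$, that is,
along $a\times\{1\}$ with the product framing. The projection to $\R^3$ extends
$f$ smoothly over this handle, without singular points. Now do the same for
$D_b$, using an arc around $-1$ disjoint from $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The topological assertions were proved in Section~\ref{sec:pairs}. Once made
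stable, the maps of Proposition~\ref{prop:maps} are admissible for both choices
(i) and (ii). They show that $\sg^1(X_1(n),A)=0$ and $\sg^1(X_2(n),A)\le1$, and
equality holds by Proposition~\ref{prop:nosphere}. Two surfaces representing
elements of $A$ have intersection number $\pm1$, so they cannot be distinct
components of a singular set. This gives (2).
\end{proof}

\subsection*{The closed case}
Here we need the following part of Saeki's theorem.

\begin{thm}[{\cite[Theorem~3.1]{Sa03}}]\label{thm:saeki}
Let $\Sigma_0,\Sigma_1$ be disjoint, nonempty, closed orientable surfaces in a
closed connected oriented $4$-manifold $X$. Assume that $\Sigma_0\cup\Sigma_1$
is dual to $w_2(X)$, that each component of $\Sigma_1$ has square zero, that
$\Sigma_0\cdot\Sigma_0=3\sigma(X)$, and that
$\chi(\Sigma_0)-\chi(\Sigma_1)=\chi(X)$. Then there is a fold map $X\to\R^3$
with definite fold set $\Sigma_0$ and indefinite fold set $\Sigma_1$.
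\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The manifolds $V$ and $W$ are simply connected and have the same intersection
form, so they are homeomorphic \cite{Fr}. They have $\chi=36$ and $\sigma=-24$.
In either one, choose an orthogonal basis
$\beta_1,\dots,\beta_5,\gamma_1,\dots,\gamma_{29}$ of the second homology with
$\beta_i^2=1$ and $\gamma_j^2=-1$, and a connected surface $S$ representing
$\gamma_1$. In $V$, take the standard basis and let $S$ be a sphere. The class
\[
 c=\beta_1+\dots+\beta_5+\gamma_1+\dots+\gamma_{28}+7\gamma_{29}
\]
is characteristic, and $c^2=5-28-49=3\sigma$. Represent $c-\gamma_1$ by a
connected surface $S'$. Since $S\cdot S'=0$, we can make $S'$ disjoint from $S$
by adding tubes to $S'$ along arcs in $S$. Let $\Sigma_0=S\cup S'$, and let
$\Sigma_1$ be a connected orientable surface of Euler characteristic
$\chi(\Sigma_0)-36$ in a ball disjoint from $\Sigma_0$.
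Theorem~\ref{thm:saeki} now gives $\sg^1(V,A)=0$ and $\sg^1(W,A)<\infty$.

Suppose that a sphere in $W$ represents a class $\alpha$ of square $-1$. By
\eqref{eq:basic} and \eqref{eq:reflection} we have
$F+2(F\cdot\alpha)\alpha=\pm F$, and $F\cdot\alpha$ is odd. Then $\alpha$ is a
rational multiple of $F$, which is impossible as $F^2=0$. Hence
$\sg^1(W,A)>0$.
\end{proof}

\section{Fold maps and canonical framings}\label{sec:defect}

Let $X$ be a compact oriented Riemannian $4$-manifold with connected boundary,
and let $f=(f_1,f_2,f_3)$ be a fold map on $X$. The cross product $\xi$ of the
three gradients vanishes exactly on the singular set. With the appropriate
sign,
\[
 \phi=(\xi,\nabla f_1,\nabla f_2,\nabla f_3)
\]
is a positive framing of $TX|_{\del X}$, the stable framing of $\del X$
\emph{induced} by $f$. Small perturbations of $f$ do not change its homotopy
class.

Kirby and Melvin \cite{KM} attach two integers to $\phi$. The \emph{degree}
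$d(\phi)$ is the degree of the map $\del X\to S^3$ which expresses the outward
normal in the frame $\phi$. The \emph{Hirzebruch defect} is
$h(\phi)=p_1(X,\phi)-3\sigma(X)$. A stable framing is \emph{canonical} if it
minimizes $2|d|+|h|$ within its spin structure. By \cite[\S2]{KM}, on an
integral homology sphere this happens exactly when
\begin{equation}\label{eq:canonical}
 (d,h)=(\pm1,0)\quad\text{or}\quad(d,h)=(0,\pm2).
\end{equation}

The next formulas are derived in \cite[Lemma~4.1]{KS} from computations in
\cite{Sa03}. We prove them directly, using the familiar splitting of the stable
tangent bundle that a fold map provides (compare \cite{Sa92}).

\begin{lem}\label{lem:defect}
If the singular set $\Sigma$ of $f$ is orientable, then
$h(\phi)=\Sigma\cdot\Sigma-3\sigma(X)$. If moreover $f$ is definite, then
$d(\phi)=\chi(X)-\chi(\Sigma)$.
\end{lem}

\begin{proof}
The immersion $f|_\Sigma$ has a unit normal field. Extend it to a smooth map
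$\nu\colon X\to\R^3$ vanishing near $\del X$. The three sections
$(\nabla f_i,\nu_i)$ of $TX\oplus\R$ are everywhere independent. Their
orthogonal complement is the oriented plane bundle
\[
 L=\{(u,t)\mid df(u)+t\nu=0\}.
\]
The coordinate $t$ is a section of $L^*$ which is nonzero off $\Sigma$. Near a
point of $\Sigma$, in the charts \eqref{eq:fold}, it is a nowhere zero multiple
of $x\,dx\pm y\,dy$, so it vanishes transversely along $\Sigma$. On $\del X$
the bundle $L$ is framed by $(\xi,0)$ and $(0,1)$, and together with the three
sections these form the stabilization of $\phi$. Thus $p_1(X,\phi)$ is the
square of the relative Euler class of $L$, which is $\Sigma\cdot\Sigma$.

Near a definite fold, $\xi$ is a nowhere zero multiple of the rotation field
$x\del_y-y\del_x$, which has index $1$ in the normal plane. Perturbing $\xi$ by
a generic vector field tangent to $\Sigma$ therefore gives a field of total
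index $\chi(\Sigma)$. A field pointing outward along $\del X$ has total index
$\chi(X)$. Since $\xi$ is constant in the frame $\phi$, the difference
$\chi(X)-\chi(\Sigma)$ is $d(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Both manifolds have $\chi=2$ and $\sigma=-1$. By Lemma~\ref{lem:defect}, the
map on $X_1(n)$ from Proposition~\ref{prop:maps} has $(d,h)=(0,2)$. Hence
$\sg(X_1(n),\mathcal A)=0$.

On $X_2(n)$ we add a sphere to the singular set. Take the linear projection
$S^4\to\R^3$ and delete a small open ball around a regular point. This leaves a
definite fold map on $D^4$ whose singular set is a sphere. Near a boundary
point, both this map and the map on $X_2(n)$ factor as an orientation
preserving embedding in $\R^4$ followed by the projection to $\R^3$. Join the
two points by an arc in $\R^4$ which leaves each of them in the outward
direction, and thicken it to a $1$-handle. The projection extends the two maps,
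with no new singular points, to $X_2(n)\mathbin{\natural}D^4\cong X_2(n)$. The
singular set now consists of $T$ and a null-homologous sphere, so
$(d,h)=(0,2)$. Hence $\sg(X_2(n),\mathcal A)\le1$.

Conversely, take any fold map on $X_2(n)$ with orientable singular set which
induces a canonical framing. Let the components of its singular set represent
$k_i[T]$. Then $h=3-\sum k_i^2$, so $\sum k_i^2\in\{1,3,5\}$ by
\eqref{eq:canonical}. Some component therefore has $k_i=\pm1$, and by
Proposition~\ref{prop:nosphere} it is not a sphere. Its folds are definite:
otherwise the Hessian of the map would split its normal bundle into two real
line bundles, and its square would be $0$ rather than $-1$. Hence
$\sg(X_2(n),\mathcal A)\ge1$.
\end{proof}

\end{document}
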